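\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{pblm}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\arr}{\longrightarrow}
\newcommand{\oF}{\overline{F}}
\newcommand{\oG}{\overline{G}}
\newcommand{\ophi}{\overline{\varphi}}
\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
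\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[The twisted conormal module as a syzygy]
{On the twisted conormal module of a determinantal scheme as a second syzygy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\Proj(R/I)\subset\PP^n$ be a standard determinantal scheme of
codimension $c$ and let $M$ be the cokernel of its matrix. Kleppe and
Mir\'o-Roig proved that the twisted normal module $\Hom(I/I^2,S_{c-2}M)$ is
maximal Cohen-Macaulay, and Ulrich if the matrix is linear. We give a short
proof, valid in every characteristic: $M\otimes I/I^2$ is a second syzygy of
$M$ over $R/I$, and the twisted normal module is its canonical dual. The same
description yields their indecomposability and simplicity theorems for the
normal sheaf of $X$ under weaker hypotheses.
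\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give a simple proof of the main theorem of
Kleppe and Mir\'o-Roig in \cite{KM}. Let $X\subset\PP^n$ be a standard
determinantal scheme of codimension $c$, with coordinate ring $A=R/I$, and let
$M$ be the cokernel of its $t\times(t+c-1)$ matrix. The normal sheaf $\cN_X$ is
arithmetically Cohen-Macaulay (ACM) for $c\le 2$, but in general not for
$c\ge3$. The theorem says that a twist repairs this. If the submaximal minors
generate an ideal of depth at least $2$ in $A$, then
$$N:=\Hom_A(I/I^2,S_{c-2}M)\cong\Ext^1_R(M,S_{c-1}M)$$
is a maximal Cohen-Macaulay module of rank $c$, and for a linear matrix it
defines an Ulrich sheaf (cf. \cite{KM}; Theorem 3.2, Proposition 3.5(1) and
Theorem 3.7).

\vskip 2mm
We know of two earlier proofs, and each constructs a free $R$-resolution of
length $c$. In \cite{KM}, three complexes of Eagon-Northcott type are joined by
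explicit chain maps and an explicit homotopy. The resulting generalized mapping
cone has length $c+2$, and its last two steps are shown to split off. Benedetti
and Tanturri \cite{BT} work on the space of all matrices, with Weyman's
geometric method and the Bott-Borel-Weil theorem, and then specialize. Their
method gives more, since it treats all exterior powers of $\cN_X$, as
conjectured in \cite{KM}. For the normal sheaf itself one is led to ask:

\begin{pblm}\label{pblm}
Can one see that $N$ is maximal Cohen-Macaulay without resolving it?
\end{pblm}

One can, by looking at the dual module. Reducing the matrix modulo $I$ gives an
exact sequence (twists omitted)
$$0\arr M\otimes_A I/I^2\arr A^{t+c-1}\arr A^t\arr M\arr0 .$$
Since $A$ and $M$ are maximal Cohen-Macaulay, so is $M\otimes_AI/I^2$, and so
is its canonical dual, which is $N$. The argument uses only the
Eagon-Northcott and Buchsbaum-Rim resolutions, the depth lemma and canonical
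duality. It needs no hypothesis on the submaximal minors or on the
characteristic.

\vskip 2mm
The ingredients are not new. The vanishing of the second Buchsbaum-Rim
differential modulo $I$ and the isomorphism $\Tor_1^R(M,A)\cong M\otimes_RI$
both occur in \cite{KM}, which builds on \cite{K}. There they serve to present
$\Ext^1_R(M,S_{c-1}M)$ and to identify it with $N$. Our contribution is the
observation that together they also give the Cohen-Macaulayness. For $c=2$ the
module $M$ is a twist of the canonical module, and the Cohen-Macaulayness of
$M\otimes I/I^2$ is a special case of a theorem of Buchweitz on licci ideals
(cf. \cite{Bu}).

\vskip 2mm
The note is organized as follows. Section 2 states the textbook facts that we
use. Section 3 answers Problem \ref{pblm} and contains the whole proof of the
main theorem (cf. Theorems \ref{main} and \ref{linear} and Corollary
\ref{sheaf}), followed by the $\mu$-semistability of $\cN_X$ in the smooth
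linear case. Section 4 is an application which is not needed for that proof.
It extends the indecomposability and simplicity theorems of \cite{KM} for
determinantal schemes (cf. Theorem \ref{indec}). We do not treat exterior
powers, nor the $\mu$-stability in codimension $2$ of \cite{KM}; Theorem 5.7.

\vskip 2mm
\noindent\underline{Notation.} We fix an algebraically closed field $K$ of any
characteristic and write $R=K[x_0,\dots,x_n]$, with irrelevant ideal $\fm$.
Modules are graded and finitely generated, $S_i$ is the $i$-th symmetric power,
and $\depth_JE$ is the depth of the ideal $J$ on the module $E$. Results of
\cite{KM} are numbered as in the corrected arXiv version.

\section{Preliminaries}

This section fixes the setting and lists the classical results on which the
proofs rest.

\subsection{Standard determinantal schemes}

Let $t\ge1$, $1\le c\le n$, and let
$$\varphi:F=\bigoplus_{j=1}^{t+c-1}R(-a_j)\arr G=\bigoplus_{i=1}^tR(-b_i)$$
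be a graded morphism whose ideal of maximal minors $I=I_t(\varphi)$ has
codimension $c$. We set
$$A=R/I,\qquad X=\Proj(A),\qquad M=\coker\varphi,\qquad J=I_{t-1}(\varphi),$$
and $\ell=\sum a_j-\sum b_i$. The scheme $X$ is called \emph{standard
determinantal}, and \emph{linear} if $a_j=1$ and $b_i=0$ for all $i,j$. By
Cramer's rule $IM=0$, so $M$ is an $A$-module. By convention $S_0M=A$ and
$S_{-1}M=\Hom_A(M,A)$.

\begin{proposition}\label{classical}
\begin{itemize}
\item[(i)] For $0\le i\le c$, the module $S_iM$ has a free $R$-resolution of
length $c$, which is minimal if $\im\varphi\subset\fm G$. For $i=0$ it is the
Eagon-Northcott complex, whose first differential is given by the
$\binom{t+c-1}{t}$ maximal minors.
\item[(ii)] For $i=1$ it is the Buchsbaum-Rim complex
$$\cdots\arr\wedge^{t+1}F\otimes\wedge^tG^*\stackrel{\epsilon}{\arr}F
\stackrel{\varphi}{\arr}G ,$$
and the non-zero entries of $\epsilon$ are, up to sign, maximal minors. In
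particular, $\ker\varphi=\im\epsilon\subset IF$.
\item[(iii)] For $0\le i\le c-1$ we have
$\Ext^c_R(S_iM,R)(-\ell)\cong S_{c-1-i}M$.
\end{itemize}
\end{proposition}

\begin{proof}
See \cite{E}; Section A2.6, in particular Theorem A2.10, or \cite{BV}; Section
2.C. Part (iii) expresses that the resolutions of index $i$ and $c-1-i$ are
dual to each other.
\end{proof}

Only the cases $i=0,1$ are used in Section 3. At a prime of $A$ not containing
$J$, row and column operations turn $\varphi$ into the direct sum of an
identity matrix and a row $(f_1,\dots,f_c)$, and the $f_k$ form a regular
sequence generating $I$. At such a prime $I/I^2$ is therefore free of rank $c$
and every $S_iM$ is free of rank $1$. We put $U=X\setminus V(J)$; it is dense
in $X$ if $\depth_JA\ge1$.

\subsection{Maximal Cohen-Macaulay modules and Ulrich sheaves}

An $A$-module $E$ is \emph{maximal Cohen-Macaulay} (MCM) if
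$\depth_\fm E\ge\dim A$; the zero module is allowed. By Proposition
\ref{classical} and the Auslander-Buchsbaum formula, $A$ and $M$ are MCM, and
$$\omega:=S_{c-1}M\cong\Ext^c_R(A,R)(-\ell)$$
is a twist of the canonical module of $A$. We write $E^\vee=\Hom_A(E,\omega)$.

\begin{proposition}\label{mcm}
\begin{itemize}
\item[(i)] The kernel of a surjection between MCM modules is MCM.
\item[(ii)] If $E$ is MCM, then $E^\vee\cong\Ext^c_R(E,R)(-\ell)$ is MCM and
$\Ext^p_A(E,\omega)=0$ for $p>0$. Moreover, $\omega^\vee=A$.
\end{itemize}
\end{proposition}

\begin{proof}
These are the depth lemma and canonical duality. See \cite{BH}; Proposition
1.2.9, Theorem 3.3.10 and Section 3.6.
\end{proof}

In particular, Proposition \ref{classical}(iii) with $i=1$ (or our convention,
if $c=1$) reads
\begin{equation}\label{Mdual}
M^\vee\cong S_{c-2}M .
\end{equation}

Suppose that $\dim X\ge1$ and let $E\ne0$ be MCM. Since $\Hl^i_\fm(E)=0$ for
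$i\le\dim X$, we have $\Hl^0_*(X,\widetilde E)=E$, and the sheaf
$\cE=\widetilde E$ is \emph{ACM}, i.e. it is locally Cohen-Macaulay and
$\Hl^i_*(X,\cE)=0$ for $0<i<\dim X$. An ACM sheaf $\cE$ is an \emph{initialized
Ulrich sheaf} if $\Hl^0(\cE(-1))=0$ and $\dim\Hl^0(\cE)=\deg(X)\rk(\cE)$.

\section{The Cohen-Macaulayness of the twisted normal module}

In this section we prove the main theorem, first for modules and then for
sheaves. We write $\ophi:\oF\to\oG$ for $\varphi\otimes_RA$ and we set
$$T:=M\otimes_AI/I^2,\qquad B:=\im\ophi,\qquad N:=\Hom_A(I/I^2,S_{c-2}M).$$

\begin{theorem}\label{main}
Let $X\subset\PP^n$ be any standard determinantal scheme of codimension $c$.
There is an exact sequence
\begin{equation}\label{key}
0\arr T\arr\oF\stackrel{\ophi}{\arr}\oG\arr M\arr0 .
\end{equation}
The modules $B$, $T$ and $N$ are MCM, and
$N\cong T^\vee\cong\Ext^1_R(M,S_{c-1}M)$.
\end{theorem}

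\begin{proof}
We compute $\Tor_1^R(M,A)$ in two ways. Since $\epsilon\otimes_RA=0$, the
Buchsbaum-Rim complex gives $\Tor_1^R(M,A)=\ker\ophi$. Since $IM=0$, the
sequence $0\to I\to R\to A\to0$ gives $\Tor_1^R(M,A)\cong M\otimes_RI=T$. This
proves \eqref{key}.

By Proposition \ref{mcm}(i), $B=\ker(\oG\to M)$ is MCM, and then so is
$T=\ker(\oF\to B)$. Hence $T^\vee$ is MCM by Proposition \ref{mcm}(ii).
Adjunction and \eqref{Mdual} give
$$T^\vee=\Hom_A(I/I^2\otimes_AM,\omega)\cong\Hom_A(I/I^2,M^\vee)\cong N .$$

Finally, $M$ and $B$ being MCM, the dual of \eqref{key} is exact. So $T^\vee$
is the cokernel of $\Hom_R(\varphi,\omega)$. This cokernel is
$\Ext^1_R(M,\omega)$, because $\Hom_R(\epsilon,\omega)=0$.
\end{proof}

In the linear case the inclusion $T\subset\oF$ also determines the Betti
numbers.

\begin{theorem}\label{linear}
Assume that $X$ is linear and set $d=\binom{t+c-1}{c}$. Then $\deg(X)=d$, and
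the minimal free resolution of $N(-1)$ has the form
\begin{equation}\label{res}
0\arr R(-c)^{\beta_c}\arr\cdots\arr R(-1)^{\beta_1}\arr R^{\beta_0}
\arr N(-1)\arr0
\end{equation}
with $\beta_i=\binom ci\,cd$.
\end{theorem}

\begin{proof}
Choose a system of parameters of $A$ consisting of linear forms, and denote
reduction modulo it by a prime. It is a regular sequence on $R$ and on every
MCM $A$-module. So reduction preserves the graded Betti numbers of $A$ and $T$,
and $T'\to\oF{}'$ is injective because $\oF/T=B$ is MCM.

The ring $R'$ is a polynomial ring in $c$ variables, and the ideal of $A'$ is
minimally generated by $\binom{t+c-1}{t}=\dim_KR'_t$ forms of degree $t$. Thus
$A'=R'/\fm^tR'$ and $\deg(X)=\dim_KA'=d$. Now $T=M\otimes_RI$ is minimally
generated by $t\binom{t+c-1}{t}=cd$ elements of degree $t$, while
$T'\subset A'(-1)^{t+c-1}$ vanishes in degrees greater than $t$. Therefore
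$$T'\cong K(-t)^{cd}.$$
By the Koszul resolution of $K$ over $R'$, the $i$-th term of the minimal free
$R$-resolution of $T$ is $R(-t-i)^{\beta_i}$. Since $T$ is Cohen-Macaulay of
codimension $c$, the dual complex resolves $\Ext^c_R(T,R)\cong N(\ell)$. As
$\ell=t+c-1$ and $\beta_{c-i}=\beta_i$, we obtain \eqref{res}.
\end{proof}

\begin{corollary}\label{sheaf}
Assume $\dim X\ge1$ and $\depth_JA\ge1$. Then $N$ has rank $c$, and the sheaf
$\cE:=\sHom_{\cO_X}(\cI_X/\cI_X^2,\widetilde{S_{c-2}M})$ has the following
properties.
\begin{itemize}
\item[(i)] $\cE$ is an ACM sheaf of rank $c$.
\item[(ii)] If $X$ is linear, then $\cE(-1)$ is an initialized Ulrich sheaf,
with resolution
$$0\to\cO_{\PP^n}(-c)^{\beta_c}\to\cdots\to\cO_{\PP^n}(-1)^{\beta_1}\to
\cO_{\PP^n}^{\beta_0}\to\cE(-1)\to0,$$
where $\beta_0=c\deg(X)=c\binom{t+c-1}{c}$ and $\beta_i=\binom ci\beta_0$.
\item[(iii)] If $X$ is a local complete intersection, then
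$\cE\cong\cN_X\otimes\widetilde{S_{c-2}M}$, and so
$\Hl^i_*(X,\cN_X\otimes\widetilde{S_{c-2}M})=0$ for $1\le i\le n-c-1$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $\cE=\widetilde N$, and $N$ is free of rank $c$ at the primes not
containing $J$, which include all associated primes of $A$. So (i) follows from
Theorem \ref{main}. Since $\Hl^0_*(X,\cE)=N$, part (ii) follows from Theorem
\ref{linear}. In (iii) the sheaf $\cI_X/\cI_X^2$ is locally free, which gives
the isomorphism, and the vanishing follows from (i).
\end{proof}

\begin{remark}
The hypothesis $\depth_JA\ge2$ of \cite{KM} implies both hypotheses of
Corollary \ref{sheaf}. We have thus proved all of \cite{KM}; Theorem 3.2,
Proposition 3.5(1) and Theorem 3.7. The condition $\depth_JA\ge1$ served only
to speak of the rank.
\end{remark}

Semistability now follows in the same way as in \cite{KM}; Theorem 5.3.

\begin{corollary}
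If $X$ is linear, smooth and of positive dimension, then $\cN_X$ is
$\mu$-semistable.
\end{corollary}

\begin{proof}
Being ACM of positive dimension, $X$ is connected, hence irreducible. At a
point of $V(J)$ all maximal minors vanish to order at least $2$, so smoothness
forces $U=X$. By Corollary \ref{sheaf}, the tensor product of $\cN_X$ with the
line bundle $\widetilde{S_{c-2}M}(-1)$ is Ulrich. Ulrich bundles on a smooth
projective variety are $\mu$-semistable (cf. \cite{CH}; Theorem 2.9), and this
property is invariant under tensoring with a line bundle.
\end{proof}

\section{The endomorphisms of the normal sheaf}

In this section we assume $t,c\ge2$ and $\im\varphi\subset\fm G$. We study the
endomorphisms of $\cN_X$ by the standard device of extending an endomorphism of
a syzygy module along the resolution, here along \eqref{key}. This requires the
following vanishing. It is known (cf. \cite{KM}; Remark 3.6, which refers to
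\cite{K}), and we include a proof based on the same idea.

\begin{lemma}\label{ext}
If $\depth_JA\ge3$, then $\Ext^1_A(M,A)=\Ext^2_A(M,A)=0$.
\end{lemma}

\begin{proof}
Let $P_\bullet$ be a free $A$-resolution of $M$. The multiplication map
$M\otimes\omega\to S_cM$ gives a complex of MCM modules
$$C_\bullet:\quad\cdots\arr P_1\otimes\omega\arr P_0\otimes\omega\arr
S_cM\arr0,\qquad C_0=S_cM .$$
Its terms have no higher $\Ext$ into $\omega$, so there is a spectral sequence
$$E_2^{p,q}=\Ext^p_A(\Hl_q(C_\bullet),\omega)\Longrightarrow
\Hl^{p+q}(C_\bullet^\vee).$$
We have $\Hl_0(C_\bullet)=0$. All $\Hl_q(C_\bullet)$ are supported on $V(J)$,
because $M$ is invertible elsewhere. As $\depth_J\omega\ge3$, we get
$E_2^{p,q}=0$ unless $p\ge3$ and $q\ge1$. Hence $\Hl^m(C_\bullet^\vee)=0$ for
$m\le3$. Since $(P_q\otimes\omega)^\vee=\Hom_A(P_q,A)$, we have
$\Hl^{q+1}(C_\bullet^\vee)=\Ext^q_A(M,A)$ for $q\ge1$, and the lemma follows.
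\end{proof}

\begin{theorem}\label{indec}
Assume $\depth_JA\ge3$. For $-1\le k\le c$, the sheaf
$\cN_k:=\sHom_{\cO_X}(\cI_X/\cI_X^2,\widetilde{S_kM})$ is indecomposable. It is
simple if $a_j-b_i<\alpha$ for all $i,j$, where $\alpha$ is the least degree of
a non-zero form in $I$. This applies in particular to $\cN_0=\cN_X$.
\end{theorem}

\begin{proof}
If $\depth_JE\ge2$, then $E=\Hl^0_*(X,\widetilde E)=\Hl^0_*(U,\widetilde E)$,
and hence
$$\End_A(E)_0=\End(\widetilde E)=\End(\widetilde E|_U).$$
The depth condition holds for MCM modules, and it passes from $E$ to
$\Hom_A(L,E)$ for any $L$. So it holds for $A$, $M$, $T$ and
$\Hom_A(I/I^2,S_kM)$. On $U$ the sheaf $\widetilde M$ is invertible, and
$\cN_k$ is the dual of the vector bundle $\widetilde T$ tensored with a line
bundle. Therefore
$$\End_A(M)_0=A_0=K\qquad\text{and}\qquad
\End(\cN_k)\cong\End_A(T)_0^{\rm op}.$$

\vskip 2mm
\noindent{\bf Claim:} Every $u\in\End_A(T)_0$ has the form $\lambda+h|_T$, with
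$\lambda\in K$ and $h\in\Hom_A(\oF,T)_0$.

\vskip 2mm
\noindent{\bf Proof of the Claim:} All maps below have degree $0$. Since
$\Ext^1_A(B,A)=\Ext^2_A(M,A)=0$, the map $u$ extends to an endomorphism $u_1$
of $\oF$, which induces one of $B$. Since $\Ext^1_A(M,A)=0$, the latter extends
to an endomorphism $u_0$ of $\oG$. Thus $\ophi u_1=u_0\ophi$, and $u_0$ induces
a scalar $\lambda$ on $M$. As $\oG$ is free, $u_0-\lambda=\ophi s$ for some
$s:\oG\to\oF$. Then $h:=u_1-\lambda-s\ophi$ satisfies $\ophi h=0$ and
$h|_T=u-\lambda$, as claimed.

\vskip 2mm
Next we check that $T\subset\fm\oF$. Cramer's rule gives
$IG\subset\varphi(JF)$. So if $f\in F$ and $\varphi(f)\in IG$, then
$f\in JF+\ker\varphi\subset\fm F$.

It follows that $h(T)\subset\fm T$ in the Claim. Since $h$ preserves degrees
and $T$ is finitely generated, $h|_T$ is nilpotent. Every element of
$\End_A(T)_0$ is thus invertible or nilpotent. So the only idempotents are $0$
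and $1$, and $\cN_k$ is indecomposable.

Finally, $T=M\otimes_RI$ vanishes in degrees less than $\alpha+\min_ib_i$. If
$a_j-b_i<\alpha$ for all $i,j$, then $\Hom_A(\oF,T)_0=\bigoplus_jT_{a_j}=0$,
and the Claim gives $\End(\cN_k)=K$.
\end{proof}

\begin{remark}
(i) For a matrix of general forms of positive degree one has
$\depth_JA=\min\{c+2,\,n-c+1\}$, so Theorem \ref{indec} applies as soon as
$n\ge c+2$. For such matrices, indecomposability is proved in \cite{KM};
Theorem 4.14, when $n\ge2c+1$ or $(c,n)=(2,4)$. Simplicity is proved in
\cite{KM}; Theorem 4.3, when $n\ge2c$ and all minimal relations of $I$ have
degree less than $2\alpha$. This degree condition implies ours, because the
Eagon-Northcott complex contains a minimal relation of degree
$\alpha+\max_ja_j-\min_ib_i$.

(ii) The hypothesis $\depth_JA\ge3$ cannot be weakened to $\depth_JA\ge2$. The
twisted cubic has $\depth_JA=2$, and its normal bundle splits, like every
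vector bundle on $\PP^1$.
\end{remark}

\end{document}
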